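# Energy Flux and Isolation in Clusters of Planetary Waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connection types of resonant triads give a local rule for the energy flux in a wave cluster. We prove that this rule is exact for tree clusters and that it can fail when there is a cycle. For any finite cluster with arbitrarily weak frequency fluctuations, we replace it by a necessary and sufficient criterion and find the mean energy of every mode. For atmospheric planetary waves we remove the spectral cut-off. Infinitely many triads are isolated in the whole spectrum, $\gg L/(\log L)^K$ of them with degrees up to $L$, while only $O(L^{7/5+\varepsilon})$ triples of such degrees are resonant.

**1. Introduction.** Planetary waves carry much of the slow, large-scale variability of the atmosphere. Their spectrum is discrete, and at small amplitude they exchange energy in exactly resonant triads, which join through common modes into clusters. Isolated triads have been proposed as a source of intra-seasonal oscillations [1]. This raises two questions. When can one part of a cluster take energy from another? Does isolation survive when smaller scales are admitted?

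Kartashova and L'vov [2] called the highest-frequency mode of a triad active (A) and the other two passive (P). They argued that a P-connection blocks the flux into an unexcited triad, that an A-connection admits it, and that large clusters nearly separate at PP-connections. The blocking of a single triad follows from a conservation law; the other statements were not proved. They also found 1965 isolated triads with degrees up to 1000, and named three small clusters that stay isolated in the infinite spectrum.

The flux was later followed numerically in [3]. All integrals of motion linear in the wave actions were found in [4]. These bound the flux, but do not show that the bounds are reached. The arithmetic of the resonances was studied on the sphere in [5] and on the $\beta$-plane in [6]. We know of no earlier proof that infinitely many spherical triads are isolated.

In this Letter we show that, under arbitrarily weak detuning, the integrals of [4] are the only constraint on the actions (Theorem 1). This decides the first question for every finite cluster (Theorem 2). Without detuning we decide which sets of modes retain their energy in a tree (Theorem 3). Theorems 4 and 5 address the second question with no bound on the wave numbers.

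**2. Cluster dynamics.** A cluster is a finite connected set of triads. A triad $a=(1,2;3)$ consists of three distinct modes with positive frequencies $\omega_1+\omega_2=\omega_3$. It contributes the terms
$$\dot B_1=Z_aB_2^*B_3,\qquad \dot B_2=Z_aB_1^*B_3,\qquad \dot B_3=-Z_aB_1B_2,\tag{1}$$
with $Z_a$ real and non-zero. Contributions of different triads are added.

We also add to each $\dot B_k$ a detuning term $i\,u(t)c_kB_k$, with one real function $u$. It models, for instance, a fluctuating zonal flow, which shifts phases without exchanging energy [7]. The system of [2] is the case $u=0$.

Put $n_k=|B_k|^2$ and $\varphi_k=\arg B_k$. Let $\nu_a$ have entries $1,1,-1$ at the modes of triad $a$ and zeros elsewhere. We assume that the numbers $(c\cdot\nu_a)^2$ are non-zero and distinct, which holds for almost every real vector $c$.

Call a vector $w$ a *weight* if $w\cdot\nu_a=0$ for all $a$. Since $\dot n$ is a combination of the $\nu_a$, each $w\cdot n$ is conserved for every $u$ [4]. Hence $n(t)$ stays in the polytope
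$$\Delta=\{n\ge0:\ n-n(0)\in\operatorname{span}(\nu_a)\}.$$
It is compact, because the frequencies form a positive weight.

**Theorem 1.** *Let all $B_k(0)\ne0$.*

*(i) For every $\eta>0$ and every $n^*\in\Delta$ with positive entries, some piecewise constant $u$ with $|u|\le\eta$ gives $n(T)=n^*$ at some time $T$.*

*(ii) If $u$ is white noise of any positive intensity, in the Stratonovich sense, then the time average of any continuous function of $n$ converges almost surely to its uniform average over $\Delta$.*

The passage from recurrence to controllability below is Lobry's idea [8], and phase noise was used for three-wave systems in [9]. The point specific to clusters is that one scalar detuning generates all the necessary directions.

*Proof.* Let $w^j$ be a basis of weights. The rotations $B_k\mapsto e^{i\psi w^j_k}B_k$ commute with the dynamics and fix $n$. We may therefore add terms $iu_j(t)w_k^jB_k$, with further controls or independent white noises $u_j$, without changing $n(t)$.

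Let $M$ be the set where the integrals $w^j\cdot n$ take their initial values and have independent differentials. It is an invariant analytic manifold, with an invariant measure $\mu$ induced by Lebesgue measure. Its part $M^\circ$ where no $B_k$ vanishes is the product of the relative interior of $\Delta$ with a torus, and there $\mu=\mathrm{const}\cdot dn\,d\varphi$. Moving $n$ towards $n(0)$ shows that $M^\circ$ is dense in $M$. So $M$ is connected, and the proper analytic subset $M\setminus M^\circ$ is null. Thus $\mu$ is finite and makes $n$ uniform on $\Delta$.

On $M^\circ$, Eqs. (1) read $\dot n=\partial_\varphi H$, $\dot\varphi=-\partial_nH$, where $H=2\sum Z_af_a$ and
$$f_a=\sqrt{n_1n_2n_3}\,\sin(\nu_a\cdot\varphi),\qquad g_a=\sqrt{n_1n_2n_3}\,\cos(\nu_a\cdot\varphi).$$
The Poisson bracket with $c\cdot n$ sends $f_a$ to $(c\cdot\nu_a)g_a$ and $g_a$ to $-(c\cdot\nu_a)f_a$. By the Vandermonde determinant, the repeated brackets of $H$ with $c\cdot n$ span every $f_a$ and $g_a$. Moreover,
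$$h=\{f_a,g_a\}=\tfrac12(n_1n_3+n_2n_3-n_1n_2),$$
$$\{f_a,h\}=-(\nu_a\cdot n)g_a,\qquad \{g_a,h\}=(\nu_a\cdot n)f_a.$$
Since $f_a^2+g_a^2>0$, the span of the differentials of these functions contains $d(\nu_a\cdot\varphi)$ and $d(\nu_a\cdot n)$. Together with the $w^j\cdot n$, they give all phase rotations and all displacements of $n$ along the $\nu_a$. So the control fields and the iterated brackets span the tangent space at every point of $M^\circ$. This implies:

(∗) A bounded measurable function on $M$, invariant almost everywhere under all flows with small constant controls, is almost everywhere constant.

Indeed, its weak derivatives vanish along the drift and the control fields. They therefore vanish along the brackets, and so in every direction on the connected set $M^\circ$.

For (i), take $B^*\in M^\circ$ with actions $n^*$. By Krener's theorem [10], the bracket condition gives non-empty interior both to the set reachable from $B(0)$ and to the set from which $B^*$ is reachable. Each forward flow maps the interior of the first set into itself. As $\mu$ is finite and invariant, this interior is invariant up to a null set. By (∗) it has full measure, so it meets the second set.

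For (ii), let $\Phi_t^W$ be the flow driven by the Brownian path $W$. Suppose $F$ is bounded and $\mathbb E\,F\circ\Phi_t^W=F$. Every $F\circ\Phi^W_t$ has the same $L^2(\mu)$ norm as $F$, so $F\circ\Phi_t^W=F$ almost surely.

Absorbing the noise into the phases gives an ordinary differential equation that depends continuously on $W$ in the uniform norm. Wiener measure has full support, so the identity holds for every continuous path. Linear paths are constant controls, and (∗) shows that $F$ is constant.

Thus $\mu$ is ergodic, and Birkhoff's theorem gives (ii) for almost every initial point. By Hörmander's theorem [11], the bracket condition at $B(0)$ makes the law of $B(1)$ absolutely continuous. Hence (ii) holds for every $B(0)\in M^\circ$. ∎

The mean actions are thus the coordinates of the centroid of $\Delta$, whatever the coefficients $Z_a$. For example, take a chain of $J$ triads in which a passive mode of each is the active mode of the next. Let $\Delta$ contain the state with unit action in the first active mode only. In the coefficients $\xi_a$ of the $\nu_a$, it is the simplex $1\ge\xi_1\ge\dots\ge\xi_J\ge0$. From any interior starting point, each passive mode of the last triad acquires mean action $1/(J+1)$.

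**3. Connection types and the energy flux.** Let $S$ be a set of excited modes. A mode $k\notin S$ is *shielded* from $S$ if, for $u=0$ and all $R,\varepsilon>0$, there is $\delta>0$ such that
$$|B(0)|\le R,\quad \max_{j\notin S}|B_j(0)|\le\delta\quad\Longrightarrow\quad |B_k(t)|\le\varepsilon\ \text{ for all }t\ge0.$$
It is *robustly shielded* if this holds uniformly over piecewise constant $u$ with $|u|\le\eta$, where $\eta>0$ is fixed. The set $S$ *retains its energy* if every mode outside it is shielded.

**Theorem 2.** *In any cluster, $k$ is robustly shielded from $S$ if and only if some weight $w\ge0$ vanishes on $S$ and has $w_k>0$.*

*Proof.* If $w$ exists, then $w_kn_k(t)\le w\cdot n(0)\le\delta^2\sum_jw_j$.

Otherwise, Farkas' lemma gives $v\in\operatorname{span}(\nu_a)$ with $v_j\ge0$ for $j\notin S$ and $v_k>0$. Scale it so that all $|v_j|\le1/2$. Start with $n_j=1$ on $S$ and $n_j=\delta^2$ elsewhere. Then $n(0)+v$ is a positive point of $\Delta$, and Theorem 1(i) reaches it. There $n_k\ge v_k$, however small $\delta$ is. ∎

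The criterion is a linear program and involves neither $\eta$ nor the $Z_a$. Non-negative conservation laws play a related role in the persistence theory of chemical networks [12].

We now compare it with the local rule. Call $S$ *closed* if it meets each triad in no mode, in exactly one passive mode, or in all three. A cluster is a *tree* if it can be built one triad at a time, each new triad sharing exactly one mode with the earlier ones. Butterflies, stars and chains are trees.

**Theorem 3.** *In a tree, $S$ retains its energy if and only if it is closed. In that case all other modes are robustly shielded.*

*Proof.* Let $S$ be closed. On each triad, one of the weights $(1,1,2)$, $(0,1,1)$, $(1,0,1)$, $(0,0,0)$ vanishes exactly on $S$. Add the triads in order, rescaling each local weight to agree at the one shared mode. The resulting weight is positive exactly outside $S$, and Theorem 2 applies.

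If $S$ is not closed, consider an offending triad. Its modes span an invariant subspace, since no other triad contains two of them. If $S$ contains two of its modes, exciting these makes the third grow at once. If $S$ contains only the active mode, use the solution $B_1=B_2=\operatorname{sech}Z_at$, $B_3=-\tanh Z_at$, started at a large negative time. ∎

A single cycle can break this rule, even for $u=0$. Consider the triangle of triads $(1,4;5)$, $(2,6;5)$, $(3,4;6)$, with coefficients $Z_1,Z_2,Z_3$. Mode 1 is passive in its only triad, so $\{1\}$ is closed.

**Proposition.** *For $u=0$ and any non-zero coefficients, mode 1 can lose an arbitrarily large fraction of its energy from arbitrarily small initial amplitudes of the other five modes.*

*Proof.* Take real amplitudes. Put $(B_4,B_5,B_6)=\kappa v$, $\Omega=(Z_2B_2,Z_3B_3,-Z_1B_1)$ and $\hat\Omega=\Omega/|\Omega|$. The equations become
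$$\dot v=\Omega\times v,\qquad (\dot B_1,\dot B_2,\dot B_3)=\kappa^2(Z_1v_1v_2,\ Z_2v_2v_3,\ Z_3v_1v_3).$$
Start with $v=\hat\Omega$. Replacing $v$ by $\hat\Omega$ for all times gives, in the slow time $\tau=\kappa^2t$,
$$B_1'=YB_2B_3,\quad B_2'=-YB_1B_3,\quad B_3'=-YB_1B_2,\qquad Y=Z_1Z_2Z_3/|\Omega|^2.\tag{2}$$
Take $B_1=1$, $B_2=\delta$, $B_3=-\delta\operatorname{sgn}Y$ initially. Then $B_1^2+B_2^2$ is constant, $B_2'=|Y|B_1B_2$ and $B_1'=-|Y|B_2^2$. So $B_1$ vanishes at a finite time $\tau_*$, while $|\Omega|$ stays away from zero.

To justify the replacement, write $d\hat\Omega/dt=\kappa^2G(\Omega,v)$, where $G$ is smooth and orthogonal to $\Omega$. Choose a smooth $g(\Omega)$ with $\Omega\times g=G(\Omega,\hat\Omega)$. Then $z=v-\hat\Omega-\kappa^2g$ satisfies
$$\dot z=\Omega\times z+O(\kappa^2|z|+\kappa^4).$$
The first term preserves $|z|$. Gronwall's inequality gives $z=O(\kappa^2)$ for $\tau\le\tau_*$, and the true solution follows (2) within $O(\kappa^2)$. Let $\kappa\to0$ at fixed $\delta$. ∎

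Thus a triangle attached to another cluster through a single P-connection can drain the common mode.

For $u=0$, no criterion independent of the coefficients covers all systems (1). To see this, take the eight triads $(P,x_i;y_j)$ and $(Q,x_i;y_j)$, $i,j=1,2$, denoting modes by their amplitudes. Give the first four the coefficient 1, and put $x_\pm=(x_1\pm x_2)/\sqrt2$, with $y_\pm$ likewise.

- If the other four have coefficients $(-1)^{i+j}$, the system splits into the triads $(P,x_+;y_+)$ and $(Q,x_-;y_-)$. Then $Q$ is shielded from $\{P\}$.
- If they have coefficient 1, then $P-Q$ is constant, and $(P+Q)/\sqrt2$ forms one triad with $x_+,y_+$. A triad has the solutions $(Re^{i\alpha t},\,\epsilon_2e^{i\beta t},\,i\epsilon_3e^{i(\alpha+\beta)t})$, where $\epsilon_3^{-2}=\epsilon_2^{-2}+R^{-2}$, $\alpha=Z\epsilon_2\epsilon_3/R$ and $\beta=ZR\epsilon_3/\epsilon_2$. If $Q(0)=0$, all the energy of $P$ is in $Q$ at $t=\pi/|\alpha|$, however small $\epsilon_2$ is.

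**4. Isolation and number of atmospheric planetary triads.** A mode $[m,\ell]$ has integers $1\le m\le\ell$. Up to a common factor, its frequency is $\omega=m/N$ with $N=\ell(\ell+1)$. As in [2], a triad is a solution of
$$m_1+m_2=m_3,\qquad \omega_1+\omega_2=\omega_3,$$
whose degrees $\ell_j$ are distinct, have odd sum and obey the triangle inequalities. It is *isolated* if none of its modes lies in another triad, of any degrees.

We use two elementary facts. First, $1/N_3$ is a weighted mean of $1/N_1$ and $1/N_2$, so we may label $\ell_1<\ell_3<\ell_2$. Since $\ell_2<2\ell_3<2/\omega_3$, a triad containing a mode of frequency $\omega$ has all degrees below $2/\omega$. Second, attach signs to the modes so that $m+m'+m''=0$ and $\omega+\omega'+\omega''=0$. Then
$$\omega:\omega':\omega''=(N'-N''):(N''-N):(N-N').\tag{3}$$

**Theorem 4.** *There are constants $K,c_0>0$ such that, for large $L$, at least $c_0L/(\log L)^K$ isolated triads have all degrees at most $L$.*

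We construct triads from pairs of primes, exclude their neighbours, and then show that enough such pairs exist.

**Lemma 1.** *Fix an even $p\ge8$, and put $q=p+1$, $e=p^2+pq+q^2$. Let $s,t$ be primes with $pt-qs=1$ and $ps\equiv1\pmod e$. For all but $O_p(\sqrt X)$ such $s\le X$, the modes*
$$\Big[\frac{ps-1}{e},\,ps-1\Big],\qquad\Big[\frac{qt+1}{e},\,qt\Big],\qquad\Big[\frac{ps+qt}{e},\,qs\Big]\tag{4}$$
*form an isolated triad.*

*Proof.* The identity $p^2(qt+1)-q^2(ps-1)=e$ shows that $m_1,m_2$ are coprime integers. We have $N_3=pqst$ and
$$\omega_1=\frac1{eps},\qquad\omega_2=\frac1{eqt},\qquad\omega_3=\omega_1+\omega_2.$$
The sum of the degrees is odd. The inequalities hold for large $s$ because $q^2<p(p+q)$. So (4) is a triad.

Consider any triad through one of these modes, and mark its other two modes with primes. All its degrees are $O(s)$, with constants depending on $p$. The parameters introduced below range over finite sets, so we may treat each choice separately.

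*The passive modes.* Up to sign, both have the form
$$N=\lambda z(\lambda z-1),\qquad m=\frac{\lambda z-1}{e},\qquad \omega=\frac1{e\lambda z},$$
where $(\lambda,z)=(p,s)$ or $(-q,t)$. In both cases $\lambda z\equiv1\pmod e$. The prime $z$ divides the denominator of $\omega$, so it divides, say, $N'$. Hence $N'=\alpha z(\alpha z-1)$ with a bounded integer $\alpha\ne0,\lambda$.

Suppose that $z$ also divides $N''$. Then $N''=\beta z(\beta z-1)$ with bounded $\beta\ne0,\alpha,\lambda$, and (3) gives
$$m'=\frac{\alpha(\beta-\lambda)}{e\lambda(\alpha-\beta)}\cdot\frac{(\alpha z-1)\big((\beta+\lambda)z-1\big)}{(\alpha+\beta)z-1}.$$
If $\alpha+\beta\neq0$, this function has a pole, so it is an integer for only finitely many $z$. If $\alpha+\beta=0$, it is quadratic, contrary to $m'=O(z)$.

Suppose instead that $z\nmid N''$. The denominator of $\omega''=-\omega-\omega'$ then divides $e\lambda\alpha(\alpha z-1)$. Also $\omega''=O(1/z)$. So $\omega''=r/(\alpha z-1)$, with $r\ne0$ in a finite set of rationals. Consequently
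$$m'=-\frac{\alpha(\alpha z-1)}{e\lambda}-r\alpha z,\qquad N''=-\frac{(m+m')(\alpha z-1)}{r}.$$
Thus $4N''+1$ is a polynomial in $z$ of degree at most two, and its value must be a square. This happens for only $O(\sqrt X)$ values of $z$, unless it is a square in $\mathbb Q[z]$.

In that remaining case $N''=y(y-1)$, with an integer $y=\gamma(\alpha z-1)$ and a fixed rational $\gamma$. Then $m''=r\gamma(y-1)$. Comparing coefficients in $m+m'+m''=0$ gives
$$r\alpha(\gamma^2-1)=\frac{\alpha^2-\lambda^2}{e\lambda},\qquad r\gamma(\gamma+1)=\frac{\alpha-\lambda}{e\lambda}.$$
Hence $\gamma=-\alpha/\lambda$ and $r\gamma=-1/e$. Integrality of $m''$ requires $y\equiv1\pmod e$. With $\lambda z\equiv1$, this becomes
$$e\mid\alpha^2-\alpha\lambda+\lambda^2.$$
The three degrees are asymptotic to $|\lambda|z$, $|\alpha|z$ and $\alpha^2z/|\lambda|$. For large $z$, the triangle inequality gives $\alpha^2\le\lambda^2+|\alpha\lambda|$, so $|\alpha|<1.62|\lambda|$. Since $e>2.62q^2$,
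$$0<\alpha^2-\alpha\lambda+\lambda^2<5.24\lambda^2<2e.$$
The middle expression therefore equals $e$. If $\alpha\lambda>0$, it is at most $2\lambda^2<e$. So $\alpha\lambda<0$, which forces $(\lambda,\alpha)=(p,-q)$ or $(-q,p)$. This is the triad (4) itself.

*The active mode.* Both $s$ and $t$ divide the denominator of $\omega_3$, so each divides $N'$ or $N''$. The roots of $\ell(\ell+1)$ modulo $st$ are $0,-1,qs,-1-qs$. The only positive root of size $O(s)$ is $qs=\ell_3$, which is excluded. So neither $N'$ nor $N''$ is divisible by $st$, and we may write
$$N'=\alpha s(\alpha s-1),\qquad N''=\beta t(\beta t-1),$$
with bounded integers $\alpha,\beta$. Consider
$$\rho=\omega'+\frac1{eps}=-\omega''-\frac1{eqt}=O(1/s).$$
Its denominator contains neither $s$ nor $t$. As before,
$$\rho=\frac{r}{\alpha s-1}=\frac{r'}{\beta t-1},$$
with $r,r'$ in a finite set. Put $k=qs=pt-1$. Apart from finitely many $k$, the linear relations in $k$ that follow must be identities.

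If $\rho=0$, the relation $m+m'+m''=0$ gives
$$\alpha^2+\beta^2=p^2+q^2,\qquad \alpha q=\beta^2-\beta p-q^2.$$
Eliminating $\alpha$ gives $(\beta^2-q^2)(\beta-p)^2=0$. The root $\beta=p$ makes $N''=N_3$. The root $\beta=q$ gives $m'=-(ps+1)/e$, which is not an integer. The root $\beta=-q$ gives (4).

If $\rho\ne0$, then $\alpha s-1$ and $\beta t-1$ vanish at the same value $k=\kappa\ne0,-1$. So
$$N'=\frac{k(k-\kappa)}{\kappa^2},\qquad N''=\frac{(k+1)(k-\kappa)}{(\kappa+1)^2}.$$
Write $\omega_1=b_1/k$, $\omega_2=b_2/(k+1)$ and $\rho=b/(k-\kappa)$, where $b_1,b_2>0$. Then $m+m'+m''=0$ reads
$$b_1(k+1)+b_2k+\frac{bk-b_1(k-\kappa)}{\kappa^2}-\frac{b(k+1)+b_2(k-\kappa)}{(\kappa+1)^2}=0.$$
Setting $k=0$ and $k=-1$ and eliminating $b$ gives
$$(\kappa^2+\kappa+1)\big(b_1(\kappa+1)^2+b_2\kappa^2\big)=0,$$
which is impossible. ∎

For a fixed $p$, the existence of infinitely many such primes is a problem of twin-prime type. We avoid it by treating many values of $p$ at once. The next lemma refines a construction of Heath-Brown [13], whose sets have also been combined with sieves in [14].

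**Lemma 2.** *For every $K$ there are positive integers $a_1<\dots<a_K$ with the following properties. For $i<j$, the number $p_{ij}=a_i/(a_j-a_i)$ is an even integer, at least 8. With $q_{ij},e_{ij}$ defined as in Lemma 1, the $e_{ij}$ are pairwise coprime. Each $e_{ij}$ is also coprime to $p_{ij}a_i-q_{ij}a_h$ for every $h$.*

*Proof.* We use induction, starting from $a_1=1$. Adjoin $a_0=0$, and translate the whole set by $Dx$, where $D$ is eight times the product of all its positive differences. For integers $x\ge1$, every $p_{ij}$ is then even and at least 8.

Each $e_{ij}=3p_{ij}^2+3p_{ij}+1$ is an irreducible quadratic in $x$. Its roots satisfy
$$Dx=-\frac{a_i+a_j}{2}\pm\frac{a_j-a_i}{2\sqrt{-3}},$$
so different pairs have different roots. After translation, $p_{ij}a_i-q_{ij}a_h$ becomes
$$\frac{(a_i+Dx)^2-(a_j+Dx)(a_h+Dx)}{a_j-a_i},$$
a non-zero polynomial of degree at most one. Each pair of polynomials whose values must be coprime is therefore coprime in $\mathbb Q[x]$. Common prime factors of their values divide a fixed non-zero integer.

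At $x=0$ all these values are coprime. Indeed, $e_{0j}=1$, the case $h=0$ follows from the case $h=i$, and the rest is the induction hypothesis. It suffices to take $x$ divisible by all the fixed integers. ∎

*Proof of Theorem 4.* We use Maynard's theorem [15, Theorem 3.1], whose hypothesis holds for fixed forms by the Bombieri–Vinogradov theorem. It gives an absolute $K$ with the following property. Take any $K$ distinct linear forms with positive integer coefficients whose product has no fixed prime divisor. Then at least two of them are prime at $\gg X/(\log X)^K$ integers up to $X$.

Take the set of Lemma 2 and put $F_h(n)=a_hn-1$. For $i<j$, the numbers $s=F_i(n)$ and $t=F_j(n)$ satisfy $p_{ij}t-q_{ij}s=1$. The congruence in Lemma 1 becomes
$$p_{ij}a_in\equiv q_{ij}\pmod{e_{ij}}.$$
By Lemma 2, these congruences define one residue class $n_0\ge2$ modulo $E=\prod e_{ij}$. On that class,
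$$p_{ij}a_iF_h(n)\equiv q_{ij}a_h-p_{ij}a_i\pmod{e_{ij}},$$
so every $F_h(n)$ is coprime to $E$. Modulo any other prime, choosing $n\equiv0$ makes all $F_h(n)\equiv-1$.

Maynard's theorem therefore applies to the forms $F_h(n_0+En')$. Some pair $i<j$ gives two primes for $\gg X/(\log X)^K$ values $n'\le X$. By Lemma 1, all but $O(\sqrt X)$ of these give isolated triads. These triads are distinct and have degrees $O(X)$. ∎

We turn to an upper bound. Call a triad *primitive* if $\gcd(m_1,m_2)=1$, as in (4). By (3), a triple of degrees carries at most one primitive triad. Any other triad with those degrees is obtained from it by multiplying the $m_j$ by an integer.

**Theorem 5.** *For every $\varepsilon>0$, there are $O_\varepsilon(L^{7/5+\varepsilon})$ primitive triads with degrees at most $L$.*

*Proof.* Write $\omega_j=r_j/D_j$ in lowest terms, and put $g_{ij}=\gcd(D_i,D_j)$. Then $D_j\mid N_j$ and $D_j>\ell_j$. Each $D_j$ divides the least common multiple of the other two. Hence
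$$D_1\le g_{12}g_{13},\qquad D_2\le g_{12}g_{23},$$
and both $D_1/g_{12}$ and $D_2/g_{12}$ divide $N_3$. An integer of size $L^{O(1)}$ has $O(L^\varepsilon)$ divisors, and $\ell(\ell+1)$ has $O(L^\varepsilon)$ roots modulo it. Put $Y=L^{2/5}$.

Suppose first that $g_{ij}\ge\min(\ell_i,\ell_j)/Y$ for some pair. Choose the larger of these degrees, and then the divisor $g_{ij}$ of its $N$. The smaller degree is a root modulo $g_{ij}$ of size at most $Yg_{ij}$, which leaves $O(YL^\varepsilon)$ choices. The third denominator divides $N_iN_j$, and the third degree is a root modulo that denominator and smaller than it. This leaves $O(L^\varepsilon)$ choices. The total is $O(L^{1+\varepsilon}Y)$.

Otherwise $g_{12},g_{13}<\ell_1/Y$ and $g_{23}<\ell_3/Y$. Since $r_j<D_j/\ell_j$, we get $r_1,r_2<L/Y^2$. Choose $\ell_3$, the two divisors $D_1/g_{12}$ and $D_2/g_{12}$, and $r_1,r_2$. This can be done in $O(L^{3+\varepsilon}/Y^4)$ ways, and it fixes $\omega_1/\omega_2=b/a$ in lowest terms. By (3),
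$$b(2\ell_1+1)^2+a(2\ell_2+1)^2=(a+b)(2\ell_3+1)^2.$$
After multiplication by $b$, this is a norm equation in $\mathbb Q(\sqrt{-ab})$. It has $O(L^\varepsilon)$ solutions by the divisor bound. Both totals are $O(L^{7/5+\varepsilon})$. ∎

**Conclusions:**

- Connection types decide exactly which sets of modes retain their energy in a tree. With a cycle they need not: a single P-connection can carry almost all the energy of the common mode.

- Under arbitrarily weak detuning, shielding in any finite cluster is decided by a linear program. If the detuning is white noise, the mean actions form the centroid of a polytope. Neither answer depends on the interaction coefficients.

- The planetary spectrum contains infinitely many isolated triads. The number of primitive isolated triads up to degree $L$ lies between $c_0L/(\log L)^K$ and $O(L^{7/5+\varepsilon})$.

- Several questions remain open. We have not classified the clusters with cycles at $u=0$, where the answer can depend on the coefficients. Theorem 5 does not count multiples of primitive triads. Finally, we define triads by the selection rules, as in [2], and have not excluded accidental zeros of the interaction coefficients of the triads (4).
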